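\documentclass[11pt,english]{article}

\usepackage[margin = 2.5cm]{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{thm-restate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{qn}[thm]{Question}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{Almost partitioning the hypercube via products of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gruslys and Letzter proved that, for every induced subgraph $H$ of $Q_k$, all but $O(n^c)$ vertices of $Q_n$ can be covered by disjoint induced copies of $H$, where $c$ depends only on $H$. We give a short proof from first principles, which avoids the Gruslys--Leader--Tomon theorem on partitions of product sets. One further lemma shows that $c = k-1$ suffices. We also raise the known lower bound on the number of uncovered vertices from logarithmic to polynomial.
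\end{abstract}

\section{Introduction} \label{sec:intro}

A family of pairwise vertex-disjoint copies of a graph $H$ inside a graph $G$ is called an \emph{$H$-packing of $G$}, and it is \emph{perfect} if it leaves no vertex uncovered. How close to perfect can an $H$-packing of the hypercube $Q_n$ be, when $H$ is fixed and $n$ is large?

Stout (see Offner \cite{Offner}) showed that if $H$ is a subgraph of a hypercube, then the proportion of uncovered vertices can be made to tend to zero. Answering a question of Offner, Gruslys \cite{Gruslys} found perfect packings when $|H|$ is a power of $2$, and Bonamy, Morrison and Scott \cite{BMS} extended this to tori of even side length. For graphs of arbitrary order, Gruslys and Letzter \cite{GL} proved the following theorem.

\begin{thm}[Gruslys and Letzter \cite{GL}] \label{thm:main}
For every non-empty induced subgraph $H$ of $Q_k$ there is a constant $c = c(H)$ such that all but $O(n^c)$ vertices of $Q_n$ can be covered by vertex-disjoint induced copies of $H$.
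\end{thm}

Their proof, the only one we are aware of, has three stages. They first cover a grid by copies of $H$ in two ways: so that every vertex is used $|H|$ times, and so that every vertex is used $1$ modulo $|H|$ times. A general theorem of Gruslys, Leader and Tomon \cite{GLTomon}, which grew out of work of Gruslys, Leader and Tan \cite{GLTan} and whose proof is an intricate construction of several pages, then turns these covers into a perfect packing of a grid of higher dimension. Finally, they almost partition $Q_n$ into grids, and use a theorem of Ramras \cite{Ramras} to make the grids induced. Tomon \cite{Tomon} had used a similar reduction to grids for packings of the Boolean lattice by a poset.

Our main purpose is to give a simpler proof of Theorem~\ref{thm:main}. We keep the reduction to grids, but we need neither the two covers, nor the theorem of Gruslys, Leader and Tomon, nor induced grids; in fact, we use no outside result. The idea is to tile a product of \emph{cliques} first. There any two parallel layers are adjacent, so the two halves of $H$ can be packed in separate layers and joined up afterwards. A linear colouring then carries the tiling over to a product of cycles.

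With one more lemma, the method gives a small explicit exponent.

\begin{restatable}{thm}{thmExponent} \label{thm:exponent}
Theorem~\ref{thm:main} holds with $c = k-1$.
\end{restatable}

The second result of \cite{GL} is that a $(P_3)^3$-packing of $Q_n$ misses at least $\log n$ vertices, where $P_3$ is the three-vertex path. Its authors expected polynomial lower bounds to hold for suitable graphs. We confirm this by a short argument, which in particular replaces $\log n$ by $n+1$.

\begin{restatable}{thm}{thmLower} \label{thm:lower}
For every integer $d \ge 0$, each $(P_3)^{2d+1}$-packing of $Q_n$ misses at least $\sum_{i=0}^{d} \binom{n}{i}$ vertices.
\end{restatable}

\subsection{Notation}

We write $P_l$, $C_l$ and $K_l$ for the path, cycle and clique of order $l$. Products and powers of graphs are Cartesian: two vertices of a product are adjacent if they are adjacent in one coordinate and equal in all the others. The vertex set of $Q_n$ is $\{0,1\}^n$, with addition modulo $2$ and unit vectors $e_1, \ldots, e_n$; the edge joining $x$ and $x + e_j$ has \emph{direction} $j$. We assume that $k \ge 1$, and identify an induced subgraph of $Q_k$ with its vertex set. An \emph{embedding} is an injective map that takes edges to edges, and copies need not be induced unless we say so. Implicit constants may depend on everything except $n$.

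\subsection{Structure of the paper}

Section~\ref{sec:overview} derives Theorem~\ref{thm:main} from two statements, which are proved in Sections~\ref{sec:cliques} and~\ref{sec:grids}. The rest of the paper is not needed for Theorem~\ref{thm:main}: Sections~\ref{sec:exponent} and~\ref{sec:lower} contain the proofs of Theorems~\ref{thm:exponent} and~\ref{thm:lower}, and Section~\ref{sec:conclusion} discusses what remains open.

\section{Overview of the proof} \label{sec:overview}

\subsection{Partitioning products of cliques and of cycles}

We only use copies of $H$ of a special kind. A \emph{box} in a product $G = G_1 \times \ldots \times G_k$ is a tuple $f = (f_1, \ldots, f_k)$ in which $f_i = (f_i(0), f_i(1))$ is an ordered pair of adjacent vertices of $G_i$. It defines an embedding of $Q_k$ into $G$, namely
\[
	f(x) = (f_1(x_1), \ldots, f_k(x_k)).
\]
For $H \subseteq Q_k$, an \emph{$H$-tiling} of $G$ is a set $\T$ of boxes such that every vertex of $G$ equals $f(x)$ for exactly one pair $(f,x) \in \T \times H$. Thus the sets $f(H)$, $f \in \T$, partition $V(G)$, and $|\T||H| = |G|$.

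\begin{restatable}{thm}{thmTiling} \label{thm:tiling}
For every non-empty $H \subseteq Q_k$ there is an integer $N \ge 2$ such that
\begin{itemize}
	\item[\textup{(a)}] $(K_N)^k$ has an $H$-tiling;
	\item[\textup{(b)}] $D^k$ has an $H$-tiling, where $D = (C_{2N})^{N-1}$.
\end{itemize}
\end{restatable}

Part (a) says that the edges of a complete $k$-partite $k$-uniform hypergraph can be decomposed into copies of a given $k$-partite hypergraph with parts of size two. As a statement, it is a very special case of Keevash's results on partite designs \cite{KeevashII} (see \cite[Section 3]{KeevashColoured}). Since we are free to choose $N$, we can prove it by a direct induction. Part (b) follows from (a) in a few lines.

\subsection{Almost partitioning $Q_n$ into grids}

The other ingredient is the easier, non-induced, form of the grid packing theorem of Gruslys and Letzter \cite[Section 4]{GL}. We prove it by a single recurrence.

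\begin{restatable}{thm}{thmGrids} \label{thm:grids}
For all $l \ge 2$ and $t \ge 1$, some $(P_l)^t$-packing of $Q_n$ misses only $O(n^{t-1})$ vertices.
\end{restatable}

It does not matter whether these grids are induced, because of the following standard fact.

\begin{obs} \label{obs:rigid}
Every embedding $\varphi$ of $Q_k$ into $Q_n$ is an isomorphism onto a subcube. In particular, $\varphi(H)$ is an induced copy of $H$ for every induced subgraph $H$ of $Q_k$.
\end{obs}

\begin{proof}
Opposite edges of a $4$-cycle in $Q_n$ have the same direction. Any two edges of direction $i$ in $Q_k$ are linked by a sequence of edges in which consecutive ones are opposite in a $4$-cycle, so their images have a common direction $j_i$. Hence $\varphi(x) = \varphi(0) + \sum_i x_i e_{j_i}$, and the $j_i$ are distinct as $\varphi$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
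Take $N$ and $D$ from Theorem~\ref{thm:tiling}, put $t = k(N-1)$, and let $n > t$. By Theorem~\ref{thm:grids}, $Q_{n-t}$ has a $(P_N)^t$-packing that misses $O(n^{t-1})$ vertices. Multiplying by $Q_t$, we obtain a $(P_N \times Q_1)^t$-packing of $Q_n$ that misses $O(n^{t-1})$ vertices. The ladder $P_N \times Q_1$ has a Hamilton cycle, so each member of this packing contains a spanning copy of $(C_{2N})^t = D^k$. Give each such copy an $H$-tiling. Every tile is the image of $H$ under an embedding of $Q_k$ into $Q_n$, and so is induced by Observation~\ref{obs:rigid}.
\end{proof}

\section{Perfect $H$-packings of products of cliques and of cycles} \label{sec:cliques}

This section is devoted to Theorem~\ref{thm:tiling}.

\thmTiling*

We need a way of moving tilings from one product to another. Say that a graph $G$ \emph{covers} a graph $F$ if the vertices of $G$ can be coloured by the vertices of $F$ so that, for every edge $ab$ of $F$, there is a perfect matching in $G$ between the colour classes $a$ and $b$. For example, $K_{N'}$ covers $K_N$ whenever $N$ divides $N'$. Pulling a structure back along a covering is a familiar device in the study of perfect codes and colourings; see, for instance, \cite[Section 4.1]{BKMTV}.

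\begin{lem} \label{lem:lift}
Suppose that $G_i$ covers $F_i$ for each $i \in [k]$. If $F_1 \times \ldots \times F_k$ has an $H$-tiling, then so does $G_1 \times \ldots \times G_k$.
\end{lem}

\begin{proof}
Colour $G_1 \times \ldots \times G_k$ coordinatewise by the vertices of $F_1 \times \ldots \times F_k$. For a box $f$ of the given tiling $\T$, let $E_i$ be a perfect matching in $G_i$ from the class $f_i(0)$ to the class $f_i(1)$, viewed as a set of ordered pairs. Replace $f$ by all the boxes $g \in E_1 \times \ldots \times E_k$. For fixed $x \in H$, as $g$ runs over these boxes, $g(x)$ visits each vertex of colour $f(x)$ exactly once. Since each colour equals $f(x)$ for exactly one pair $(f,x) \in \T \times H$, the new boxes form an $H$-tiling.
\end{proof}

In the proof below we slice $H$ along its last coordinate, as Gruslys \cite{Gruslys} does in his construction of covers modulo $|H|$.

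\begin{proof}[Proof of Theorem~\ref{thm:tiling}]
(a) We use induction on $k$. For $k = 1$ take $N = 2$. For $k \ge 2$ let
\[
	H_i = \{x \in Q_{k-1} : (x,i) \in H\} \qquad (i = 0,1).
\]
By induction, and by Lemma~\ref{lem:lift} to pass to a common multiple, there is an $L \ge 2$ such that $X = (K_L)^{k-1}$ has an $H_i$-tiling $\T_i$ for each non-empty $H_i$. It suffices to find an $H$-tiling of $X \times K_M$ for some $M$, as Lemma~\ref{lem:lift} then gives (a) with $N = LM$. If only one $H_i$ is non-empty, the boxes $(f,(1,2))$ and $(f,(2,1))$ with $f \in \T_i$ form an $H$-tiling of $X \times K_2$. So assume that both are non-empty.

The group $\Gamma = (S_L)^{k-1}$, which permutes the vertices of each factor of $X$, acts transitively on the set $B$ of boxes in $X$. Make a list of tilings of $X$ by writing down, for every $\gamma \in \Gamma$,
\[
	|H_0| \text{ copies of the $H_0$-tiling } \gamma\T_0
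	\qquad \text{and} \qquad
	|H_1| \text{ copies of the $H_1$-tiling } \gamma\T_1.
\]
Let $M$ be the length of the list. Tile the layer $X \times \{a\}$ of $X \times K_M$ by the $a$-th entry, and say that the layer has \emph{type $i$} if this entry was written down as an $H_i$-tiling. By transitivity, the number of layers of type $i$ that use a given box $f \in B$ is
\[
	|H_i| \cdot \frac{|\Gamma||\T_i|}{|B|} = \frac{|\Gamma||X|}{|B|},
\]
which is the same for $i = 0$ and $i = 1$. So, separately for each $f$, we may pair the layers of type $0$ that use $f$ with the layers of type $1$ that use $f$. If $(a,b)$ is such a pair, then $ab$ is an edge of $K_M$, and
\[
	\big(f(H_0) \times \{a\}\big) \cup \big(f(H_1) \times \{b\}\big)
\]
is the image of $H$ under the box $(f,(a,b))$. Each tile of each layer takes part in exactly one of these unions, so these boxes form an $H$-tiling of $X \times K_M$.

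(b) Give a vertex $y \in (\Z_{2N})^{N-1}$ of $D$ the colour $\sum_{j=1}^{N-1} j y_j$ modulo $N$. For $1 \le j \le N-1$, adding $1$ to $y_j$ matches the class $a$ perfectly with the class $a+j$. Thus $D$ covers $K_N$, and (b) follows from (a) and Lemma~\ref{lem:lift}.
\end{proof}

\section{Almost partitioning the hypercube into grids} \label{sec:grids}

Here we prove Theorem~\ref{thm:grids}, which completes the proof of Theorem~\ref{thm:main}.

\thmGrids*

\begin{proof}
For $t, n \ge 0$, let $u_t(n)$ be the least integer such that, for every $0 \le a < l$, the graph $P_a \times Q_n$ has a $(P_l)^t$-packing missing at most $u_t(n)$ vertices. Here $P_0$ is empty and $(P_l)^0$ is a single vertex, so $u_0(n) = 0$ and $u_t(0) < l$. As $Q_n = P_1 \times Q_n$, it is enough to bound $u_t(n)$.

Let $t, n \ge 1$. Since $P_a \times Q_1$ has a Hamilton path, $P_a \times Q_n$ contains a spanning copy of $P_{2a} \times Q_{n-1}$. If $2a < l$, this can be packed leaving at most $u_t(n-1)$ vertices. Otherwise, cut it into $P_{2a-l} \times Q_{n-1}$ and $P_l \times Q_{n-1}$. The first piece can be packed leaving at most $u_t(n-1)$ vertices, because $2a - l < l$. In the second piece, use the product of $P_l$ with an optimal $(P_l)^{t-1}$-packing of $Q_{n-1}$. We conclude that
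\[
	u_t(n) \le u_t(n-1) + l \, u_{t-1}(n-1).
\]
Hence $u_1(n) < l$, and $u_t(n) = O(n^{t-1})$ by induction on $t$.
\end{proof}

\section{An explicit exponent} \label{sec:exponent}

We turn to Theorem~\ref{thm:exponent}.

\thmExponent*

The proof of Theorem~\ref{thm:main} spent $N-1$ path factors on each clique. The next lemma lets us spend only one.

\begin{lem} \label{lem:one-path}
If $N \ge 2$ and $M \ge (N!)^2$, then $P_N \times K_M$ covers $K_N$.
\end{lem}

\begin{proof}
View $P_N \times K_M$ as an array whose $M$ rows are paths and whose columns, numbered $1, \ldots, N$ along these paths, are cliques. Write $M = q \cdot N! + r$ with $0 \le r < N! \le q$. Use each permutation of $[N]$ to colour $q$ of the rows, and colour the remaining $r$ rows by the identity.

Fix colours $a < b$. They occur equally often in each column, except that column $a$ has $r$ extra vertices of colour $a$, and column $b$ has $r$ extra vertices of colour $b$. For each $i$ with $a \le i < b$, at least $q$ rows have colour $a$ in column $i$ and colour $b$ in column $i+1$; match these two vertices in $r$ such rows. No row is chosen twice, since $a$ occurs only once in it. In every column the two colours now occur equally often among the unmatched vertices, so the matching can be completed inside the columns.
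\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Take $N$ from Theorem~\ref{thm:tiling} and let $M = 2^s \ge (N!)^2$. As in Hamming's codes \cite{Hamming}, index the coordinates of $Q_{M-1}$ by the non-zero vectors $z \in \FF_2^s$, and give $y$ the colour $\sum_z y_z z$. For distinct colours $a$ and $b$, flipping the coordinate $a+b$ matches their classes perfectly. So $Q_{M-1}$ covers $K_M$, and therefore $P_N \times Q_{M-1}$ covers $P_N \times K_M$. By Lemma~\ref{lem:one-path} and two applications of Lemma~\ref{lem:lift}, $(P_N \times Q_{M-1})^k$ has an $H$-tiling.

By Theorem~\ref{thm:grids}, for large $n$ some $(P_N)^k$-packing of $Q_{n-k(M-1)}$ misses $O(n^{k-1})$ vertices. Its product with $Q_{k(M-1)}$ is a $(P_N \times Q_{M-1})^k$-packing of $Q_n$ that misses $O(n^{k-1})$ vertices. Give each member an $H$-tiling and apply Observation~\ref{obs:rigid}.
\end{proof}

\section{A polynomial lower bound on the number of uncovered vertices} \label{sec:lower}

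It remains to prove Theorem~\ref{thm:lower}.

\thmLower*

The obstruction is the divisibility by $3$ found in \cite{GL}. We combine it with the usual linear algebra proof of Rao's bound for orthogonal arrays \cite{Rao}, carried out modulo $3$.

\begin{proof}
Put $t = 2d+1$ and consider a copy $R$ of $(P_3)^t$ in $Q_n$. By the $4$-cycle argument of Observation~\ref{obs:rigid}, all edges of $R$ that arise from the same edge of the same factor $P_3$ have the same direction. Hence, if $v$ is the central vertex of $R$, then
\[
	V(R) = v + \{0, e_{p_1}, e_{q_1}\} + \ldots + \{0, e_{p_t}, e_{q_t}\},
\]
where $p_1, q_1, \ldots, p_t, q_t$ are the directions of the edges of $R$ at $v$, and so are distinct.

For $I \subseteq [n]$ let $\chi_I(x) = (-1)^{\sum_{j \in I} x_j}$. Then
\[
	\sum_{x \in V(R)} \chi_I(x) = \chi_I(v) \prod_{i=1}^{t} \big(1 + \chi_I(e_{p_i}) + \chi_I(e_{q_i})\big).
\]
If $|I| \le 2d$, then $I$ avoids some pair $\{p_i, q_i\}$, and the corresponding factor equals $3$. So the set $U$ of vertices missed by a packing satisfies, for all $I$ with $|I| \le 2d$,
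\[
	\sum_{x \in U} \chi_I(x) \equiv \sum_{x \in Q_n} \chi_I(x) \pmod 3.
\]
The right-hand side is $2^n$ if $I = \emptyset$, and $0$ otherwise. Let $A$ be the matrix over $\FF_3$ with entries $\chi_I(x)$, whose rows are indexed by the sets $I$ with $|I| \le d$ and whose columns are indexed by $x \in U$. Since $\chi_I \chi_J = \chi_{I \triangle J}$, the matrix $AA^{\mathsf{T}}$ is $2^n$ times the identity, and so is invertible. Thus $A$ has at least as many columns as rows.
\end{proof}

\section{Concluding remarks} \label{sec:conclusion}

Let $c_k$ be the infimum of the exponents $c$ for which Theorem~\ref{thm:main} holds for all non-empty $H \subseteq Q_k$. As $(P_3)^{2d+1}$ is an induced subgraph of $Q_{4d+2}$, Theorems~\ref{thm:exponent} and~\ref{thm:lower} give
\[
	\left\lfloor \frac{k-2}{4} \right\rfloor \le c_k \le k-1 \qquad (k \ge 2).
\]
So $c_k$ grows linearly with $k$, but we do not know at what rate.

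\begin{qn}
Does $c_k / k$ converge, and if so, to what limit?
\end{qn}

There is a gap even for powers of $P_3$. The number of vertices missed by an optimal $(P_3)^t$-packing of $Q_n$ is $\Omega(n^{\lfloor (t-1)/2 \rfloor})$ by Theorem~\ref{thm:lower}, and $O(n^{t-1})$ by Theorem~\ref{thm:grids}. Gruslys and Letzter \cite{GL} asked whether it is $o(n^{t-1})$, and our arguments do not decide this for any $t \ge 2$.

\end{document}
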